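\documentclass{amsart}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\av}{\alpha^{\vee}}

\title[Homogeneous bundles with $c_1(M)>0$]
{Homogeneous bundles with arbitrary fiber\\ and positive first Chern class}
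\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which homogeneous bundles $G\times_P F$ over a flag manifold
are Fano, for any compact fiber $F$ and any holomorphic action of $P$, by
finitely many inequalities on midpoints of fixed point weights. The criterion
extends to all K\"ahler classes and to bundles associated with a principal
$G$-bundle over any compact K\"ahler manifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group and $P$ a parabolic subgroup.
Given a holomorphic action $\tau$ of $P$ on a compact complex manifold $F$,
we consider the {\it homogeneous bundle}
$$\pi: M=G\times_{P,\tau}F\longrightarrow V=G/P\ .$$
Every compact complex $G$-manifold with an equivariant holomorphic map onto a
flag manifold is of this form. We make no further assumption on $F$ or $\tau$.
In particular, $M$ need not have an open orbit, and the unipotent radical of
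$P$ may act nontrivially.

\smallskip
When $F$ is toric and $P$ acts through the torus of $F$, Podest\`a and Spiro
proved that $M$ is Fano exactly when $F$ is Fano and a translate of its
canonical polytope lies in the positive Weyl chamber (\cite[Theorem 1.1]{PS};
see also \cite{PS1}). Their bundles are horospherical, and combinatorial Fano
criteria are now available for all horospherical and spherical varieties
(\cite{Br,Pa,GH}). Outside this class, Bhaumik and Saha treated Bott--Samelson
fibers over $G/B$ (\cite{BS}). Apostolov, Jubert and Lahdili gave a sufficient
condition for fibrations whose structure group is a torus and whose base is a
product of K\"ahler--Einstein Fano manifolds (\cite{AJL}; see also \cite{DJ}).
For projectivized homogeneous vector bundles, positivity can be tested over the
invariant curves of the base (\cite{BHN}; see \cite{HMP} for toric bases).

\smallskip
Our purpose is to give a necessary and sufficient condition valid for all
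homogeneous bundles. In this generality the inclusion of the polytope in the
chamber is no longer necessary, even for toric fibers (see \S 6). The polytope
has to be replaced by smaller ones, one for each Schubert curve of $V$.

\medskip
These polytopes are defined as follows. Fix a maximal torus and a Borel subgroup
$T\subset B\subset P$, and declare the roots of $B$ to be {\it negative}. The
weights of $T$ on $\g/\p$ are then positive roots. We call $\delta$ their sum
and $\Pi_V$ the set of simple roots among them. For $\alpha\in\Pi_V$, let
$u_\alpha:\C\to B$ be the root subgroup of $-\alpha$.

Suppose that $F$ is Fano. For a $T$-fixed point $x\in F^T$, let $\mu(x)$ be the
sum of the weights of $T$ on $T_xF$, and put
$$x^\alpha=\lim_{t\to\infty}u_\alpha(t)\cdot x\ .$$
This limit exists and is again $T$-fixed (see \S 4). The {\it midpoint polytope}
of $\alpha$ is
$$\Delta_\alpha=\conv\left\{\ \frac{\mu(x)+\mu(x^\alpha)}2\ :\ x\in F^T\ \right\}.$$
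It is contained in the canonical polytope $\Delta=\conv\mu(F^T)$.

\begin{theo}\label{main}
For any compact complex manifold $F$ and any holomorphic action $\tau$ of $P$ on
$F$, the manifold $M=G\times_{P,\tau}F$ is Fano if and only if $F$ is Fano and
\begin{equation}\label{cond1}
\langle\delta+\lambda,\av\rangle>0\qquad\text{for all }\alpha\in\Pi_V
\text{ and }\lambda\in\Delta_\alpha\ .
\end{equation}
\end{theo}

Since $\mu$ takes finitely many values, \eqref{cond1} is a finite list of
inequalities. If $\tau$ factors through a torus, then $\Delta_\alpha=\Delta$ for
all $\alpha$, and for toric $F$ one obtains the theorem of \cite{PS}
(Remark \ref{toric}).

\smallskip
The base can be made more general too. Let $E\to Y$ be a holomorphic principal
$G$-bundle over a compact K\"ahler manifold, and consider the $F$-bundle
$M_E=E\times_{P,\tau}F$ over $E/P$. If $Y$ is a point, this is $M$. If $P=G$, it
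is an arbitrary fiber bundle over $Y$ with connected reductive structure group.
For $x\in F^B$, the stabilizer $P_x$ is a parabolic subgroup, which acts on
$\det T_xM$ by the character $\delta+\mu(x)$. We denote by $\LL_x$ the
corresponding line bundle on the flag bundle $q_x:E/P_x\to Y$.

\begin{theo}\label{relative}
The manifold $M_E$ is Fano if and only if $F$ is Fano, \eqref{cond1} holds and
\begin{equation}\label{cond2}
c_1(\LL_x)+q_x^*c_1(Y)>0\quad\text{on }E/P_x\ ,\qquad\text{for all }x\in F^B\ .
\end{equation}
\end{theo}

Again, only finitely many pairs $(P_x,\LL_x)$ occur. In \S 5 we actually find the
whole K\"ahler cone of $M$, including when $M$ is not projective
(Theorem \ref{cone}), and that of $M_E$ when $F$ is Fano
(Proposition \ref{twist}). The tool is the following general criterion. The
notion of algebraic action on a K\"ahler manifold is recalled in \S 2.

\begin{theo}\label{solvable}
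Let a connected solvable linear algebraic group $S$ act algebraically on a
compact K\"ahler manifold $X$, and let $N\subset X$ be a closed complex
submanifold, possibly disconnected, which contains $X^S$. A class
$a\in H^{1,1}(X,\R)$ is K\"ahler if and only if $a|_N$ is K\"ahler and
$a\cdot C>0$ for the closure $C$ of every one-dimensional $S$-orbit.
\end{theo}

The idea of testing positivity on invariant curves is due to Hirschowitz. He
showed that, on a projective variety, every effective cycle is rationally
equivalent to an effective $S$-invariant one (\cite{Hi}; see also \cite{FMSS}).
This fact underlies \cite{Br,HMP,BHN}, and it could replace
Theorem \ref{solvable} in the proof of Theorem \ref{main}. For transcendental
classes, positivity on curves does not in general imply that a class is
K\"ahler, so we work with invariant currents and the duality of Demailly and
P\u aun \cite{DP}. The closest result to Theorem \ref{solvable} that we know of
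is Karshon's, for surfaces with a circle action (\cite[Appendix C]{Ka}). The
passage to an arbitrary base relies on Berndtsson's theorem on direct images
\cite{Be}.

\subsection{Notations}
Manifolds are connected unless we say otherwise, and Lie algebras are written in
gothic letters. If $S$ acts holomorphically on $X$, then $X^S$ is the fixed point
set and, for $\xi\in\s$, $\hat\xi$ is the holomorphic $(1,0)$-vector field with
complex flow $z\mapsto\exp(z\xi)$. For a $(1,1)$-form $\eta$ and a
$(1,0)$-vector $v$ we write $\eta[v]=-i\eta(v,\bar v)$, and we put
$dd^c=\frac i{2\pi}\partial\bar\partial$. A class is {\it nef} if it lies in the
closure of the K\"ahler cone.

The real span of the characters of $T$ is identified with
$H^2_T(\mathrm{pt},\R)$, so that the equivariant Chern class of a line bundle
restricts at a fixed point to the weight of the fiber. The coroot and the
reflection of a root $\alpha$ are $\av$ and $s_\alpha$. Finally, $\PP(W)$ is the
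space of lines in $W$.

\section{Preliminaries}

Let $(X,\omega)$ be a compact K\"ahler manifold. By the results of Fujiki and
Lieberman (\cite{Fu,Li}), the identity component of the kernel of
$\Aut^o(X)\to\operatorname{Alb}(X)$ is a linear algebraic group acting
meromorphically on $X$. An action of a connected linear algebraic group $S$ is
called {\it algebraic} if it is given by an algebraic homomorphism into this
group. Such an action has the following two properties.
\begin{itemize}
\item[(A1)] For each $\xi\in\s$ there is a smooth function $f:X\to\C$ with
$\imath_{\hat\xi}\omega=\bar\partial f$.
\item[(A2)] If $H\subset S$ is an algebraic subgroup isomorphic to $\C$ or
$\C^*$, every orbit map $H\to X$ extends holomorphically to $\PP^1$.
\end{itemize}
Holomorphic representations of reductive groups are algebraic. Hence a
holomorphic action of $G$ on $X$ is automatically algebraic if $G$ is semisimple
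or $b_1(X)=0$.

\smallskip
We will use two more known results.
\begin{itemize}
\item[(DP)] (\cite[Corollary 0.3]{DP}) A class $a\in H^{1,1}(X,\R)$ is nef if and
only if $\int_Za\wedge\omega_1^{k-1}\geq0$ for every irreducible analytic set $Z$
of dimension $k\geq1$ and every K\"ahler form $\omega_1$. In particular, $a$ is
nef if it is nonnegative on all closed positive currents of bidimension $(1,1)$.
\item[(B)] (\cite[Theorem 1.2]{Be}) Let $q:Z\to U$ be a proper holomorphic
submersion with $Z$ K\"ahler, and let $\LL$ be a Hermitian line bundle on $Z$
with semipositive curvature. Then $q_*(\LL\otimes K_{Z/U})$, with its $L^2$
metric, is semipositive in the sense of Nakano, hence in the sense of Griffiths.
\end{itemize}

We also record three elementary facts.

\begin{lem}\label{kahler}
Let $q:Z\to Y$ be a holomorphic fiber bundle with compact fiber over a compact
K\"ahler (resp.\ projective) manifold. If some line bundle $\LL$ on $Z$ is ample
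on every fiber, then $Z$ is K\"ahler (resp.\ projective).
\end{lem}

\begin{proof}
A metric of positive curvature on the restriction of $\LL$ to one fiber extends
to a metric whose curvature is positive along the nearby fibers. Gluing the
logarithms of such metrics by a partition of unity on $Y$, we get a metric whose
curvature is positive along all fibers. Adding to its Chern form a large multiple
of the pull-back of a K\"ahler form of $Y$ gives a K\"ahler form, which can be
taken integral if $Y$ is projective.
\end{proof}

\begin{lem}\label{near}
Let $N\subset X$ be a closed complex submanifold and $a\in H^{1,1}(X,\R)$. If
$a|_N$ is K\"ahler, then $a$ contains a real $(1,1)$-form which is positive
definite on $T_pX$ for every $p\in N$.
\end{lem}

\begin{proof}
Using the $dd^c$-lemma on $N$ and extending the potential, we find $\theta\in a$
whose pull-back to $N$ is K\"ahler. Let $r$ be a smooth function equal to the
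squared distance from $N$ near $N$. At the points of $N$, the form $dd^cr$ is
semipositive with kernel $TN$. By compactness, $\theta+c\,dd^cr$ has the required
property for $c$ large.
\end{proof}

\begin{lem}\label{degree}
Let $T$ act on $\PP^1$ fixing $0$ and $\infty$, with weight $\alpha\neq0$ on the
tangent line at $\infty$. Then every $c\in H^2_T(\PP^1,\R)$ satisfies
$c|_\infty-c|_0=\left(\int_{\PP^1}c\right)\alpha$.
\end{lem}

\begin{proof}
The space $H^2_T(\PP^1,\R)$ is spanned by $H^2_T(\mathrm{pt},\R)$ and the
equivariant Chern class of $T\PP^1$. On the former both sides vanish, and on the
latter both equal $2\alpha$.
\end{proof}

\section{The invariant currents}

In this section $S$ is a connected solvable linear algebraic group acting
algebraically on a compact K\"ahler manifold $(X,\omega)$ of positive dimension.

We regard a current $\Theta$ of bidimension $(1,1)$ as a functional on complex
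2-forms which vanishes on the forms of type $(2,0)$ and $(0,2)$. Let $\mathcal N$
be the set of those which are closed, positive and satisfy $\Theta(\omega)=1$. It
is nonempty, convex and weakly compact. The group $S$ acts on $\mathcal N$,
because it acts trivially on cohomology. Using $\omega$, we identify the value
$\eta_p$ of a real $(1,1)$-form with a Hermitian endomorphism of $T^{1,0}_pX$.
Every $\Theta\in\mathcal N$ can then be written as
\begin{equation}\label{polar}
\Theta(\eta)=\int_X\tr(Q_p\,\eta_p)\,d\sigma(p)\ ,
\end{equation}
where $\sigma$ is a probability measure and $Q$ is a Borel field of semipositive
Hermitian endomorphisms of trace one.

\begin{lem}\label{exist}
If $a\in H^{1,1}(X,\R)$ is not K\"ahler, there is an $S$-invariant
$\Theta\in\mathcal N$ with $\Theta(a)\leq0$.
\end{lem}

\begin{proof}
Let $\epsilon$ be the minimum of $\Theta(a)$ over $\mathcal N$. By (DP), the class
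$a-\epsilon[\omega]$ is nef, so $\epsilon\leq0$. The set where the minimum is
attained is nonempty, compact, convex and $S$-invariant. By the Markov--Kakutani
theorem, an abelian group of continuous affine maps of such a set has a nonempty
fixed point set, which is again compact and convex. Applying this to the
successive quotients of the derived series of $S$, starting from the last one, we
obtain a point fixed by $S$.
\end{proof}

The next lemma shows that an invariant current is tangent to every vector field of
the action. Here the K\"ahler condition enters through (A1).

\begin{lem}\label{directed}
Let $\Theta\in\mathcal N$ be $S$-invariant and $\xi\in\s$. For $\sigma$-almost
every $p$ with $\hat\xi_p\neq0$, the endomorphism $Q_p$ is the orthogonal
projection onto $\C\hat\xi_p$.
\end{lem}

\begin{proof}
Put $Z=\hat\xi$ and $\eta=-\frac i2\,\imath_{\bar Z}\imath_Z\,\omega^2$. At a given
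point choose coordinates with $\omega=i\sum_jdz_j\wedge d\bar z_j$ and
$Z=c\,\partial/\partial z_1$. Then, at that point,
$$\eta=|c|^2\ i\sum_{j\geq2}dz_j\wedge d\bar z_j\ .$$
So $\eta$ is semipositive, with kernel $\C Z$ wherever $Z\neq0$. By (A1) and
$d\omega=0$ we have $\frac12\imath_Z\omega^2=\bar\partial(f\omega)$, and Cartan's
formula gives
$$i\eta=\imath_{\bar Z}\bar\partial(f\omega)=\Lie_{\bar Z}(f\omega)
-d\,\imath_{\bar Z}(f\omega)-\imath_{\bar Z}\partial(f\omega)\ .$$
The current $\Theta$ vanishes on the first term, because it is invariant under the
flows of the real and imaginary parts of $Z$. It vanishes on the second term, which
is exact, and on the third, which has type $(2,0)$. Thus $\Theta(\eta)=0$, and
\eqref{polar} gives $\tr(Q_p\eta_p)=0$ almost everywhere. As both endomorphisms are
semipositive, the image of $Q_p$ lies in $\ker\eta_p$. The claim follows from
$\tr Q_p=1$.
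\end{proof}

Let $X_1$ be the set of points whose $S$-orbit has dimension one. For $p\in X_1$,
put $C_p=\overline{S\cdot p}$.

\begin{prop}\label{average}
Each $C_p$ is a rational curve. If $\Theta\in\mathcal N$ is $S$-invariant, then
$\sigma$ is concentrated on $X^S\cup X_1$ and, for every closed real $(1,1)$-form
$\theta$,
\begin{equation}\label{formula}
\Theta(\theta)=\int_{X^S}\tr(Q_p\theta_p)\,d\sigma(p)
+\int_{X_1}\frac{[\theta]\cdot C_p}{[\omega]\cdot C_p}\,d\sigma(p)\ .
\end{equation}
\end{prop}

\begin{proof}
By Lie's theorem, the Lie algebra of the unipotent radical of $S$ has a basis whose
initial segments span ideals of $\s$. We complete it by the differentials of a basis
of cocharacters of a maximal torus. This gives a basis $\xi_1,\dots,\xi_r$ of $\s$
such that every initial segment spans an ideal and every $\exp(\C\xi_j)$ is an
algebraic subgroup isomorphic to $\C$ or $\C^*$.

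By Lemma \ref{directed}, at almost every point the vectors
$\hat\xi_1,\dots,\hat\xi_r$ span at most a line. So $\sigma$ is concentrated on
$X^S\cup X_1$. The common zero set of an ideal of $\s$ is $S$-invariant, and hence
$X_1$ is the disjoint union of the $S$-invariant Borel sets
$$A_j=\{\ p\in X_1\ :\ \hat\xi_1|_p=\dots=\hat\xi_{j-1}|_p=0\ ,\ \hat\xi_j|_p\neq0\ \}\ .$$
Fix $j$ and write $A=A_j$, $\xi=\xi_j$, $H=\exp(\C\xi)$.

For $p\in A$, by (A2) the orbit map of $H$ extends to a nonconstant holomorphic map
$\gamma_p:\PP^1\to X$. Since $\s=\C\xi+\s_p$, the analytic set
$\{s\in S:s\cdot p\in\gamma_p(\PP^1)\}$ contains a neighborhood of the identity, so
it is all of $S$. Therefore $C_p=\gamma_p(\PP^1)$, which proves the first claim. Let
$k_p\geq1$ be the degree of $\gamma_p$ onto its image.

Consider the functions $\rho=\omega[\hat\xi]$ and $\kappa=\theta[\hat\xi]$, and note
that $|\kappa|\leq c\rho$ for some constant $c$. On the $H$-invariant open set
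$\Omega=\{\hat\xi\neq0\}$ define the Radon measure $\nu=\rho^{-1}\sigma$. By
Lemma \ref{directed}, for every real $(1,1)$-form $\eta$,
\begin{equation}\label{density}
\tr(Q\eta)\,\sigma=\eta[\hat\xi]\,\nu\qquad\text{on }\Omega\ .
\end{equation}
The measure $\nu$ is $H$-invariant. Indeed, take a real $\phi\in C^\infty_c(\Omega)$,
$\eta=\phi\rho^{-1}\omega$ and $t\in H$. Then $\eta[\hat\xi]=\phi$ and, as $t$
preserves $\hat\xi$, also $(t^*\eta)[\hat\xi]=\phi\circ t$. Hence
$\int\phi\circ t\,d\nu=\Theta(t^*\eta)=\Theta(\eta)=\int\phi\,d\nu$.

Let $dt$ be the Haar measure on $H$ given by $i\,dz\wedge d\bar z$, where
$t=\exp(z\xi)$. For $p\in A$ we have
$$I_\rho(p):=\int_H\rho(tp)\,dt=k_p\,[\omega]\cdot C_p\in(0,\infty)\ ,\qquad
I_\kappa(p):=\int_H\kappa(tp)\,dt=k_p\,[\theta]\cdot C_p\ .$$
The function $I_\rho$ is $H$-invariant and $dt$ is invariant under inversion. The
invariance of $\nu$ then gives, by the usual mass transport argument,
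\begin{align*}
\int_A\kappa\,d\nu
&=\int_H\int_A\frac{\kappa(p)\,\rho(tp)}{I_\rho(p)}\,d\nu(p)\,dt
=\int_H\int_A\frac{\kappa(t^{-1}p)\,\rho(p)}{I_\rho(p)}\,d\nu(p)\,dt\\
&=\int_A\frac{I_\kappa}{I_\rho}\,d\sigma
=\int_A\frac{[\theta]\cdot C_p}{[\omega]\cdot C_p}\,d\sigma(p)\ .
\end{align*}
Fubini's theorem applies, because the same double integrals with $|\kappa|$ in place
of $\kappa$ equal $\int_A|\kappa|\,d\nu\leq c$. By \eqref{density}, the left hand side
is the contribution of $A$ to $\Theta(\theta)$. Summing over $j$ we obtain
\eqref{formula}.
\end{proof}

\section{Midpoint polytopes and invariant curves}

We return to $M=G\times_{P,\tau}F$, whose points are the classes
$[g,x]=[gb^{-1},b\cdot x]$, $b\in P$, and we identify $F$ with $\pi^{-1}(eP)$. In this
section we assume that
\begin{itemize}
\item[$(*)$] $M$ is K\"ahler and the action of $G$ on $M$ is algebraic.
\end{itemize}
This holds whenever $F$ is Fano. In that case $K_M^{-1}$ is ample on the fibers, so $M$
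is projective by Lemma \ref{kahler}. Moreover, Kodaira vanishing on $F$ and $V$ and the
Leray spectral sequence give $H^i(M,\OO)=0$ for $i>0$, so that $b_1(M)=0$.

For $\alpha\in\Pi_V$, let $\varphi_\alpha:\SL(2,\C)\to G$ be the corresponding
homomorphism. We take $u_\alpha(t)$, $v_\alpha(t)$, $\av(t)$ and $n_\alpha$ to be the
images of
$$\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad
\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
For $t\neq0$ and $h\in T$ we have
\begin{equation}\label{sl2}
u_\alpha(t)\,n_\alpha=v_\alpha(t^{-1})\,u_\alpha(-t)\,\av(t^{-1})\ ,\qquad
h\,u_\alpha(t)\,h^{-1}=u_\alpha(\alpha(h)^{-1}t)\ .
\end{equation}
If $x\in F^T$, the limit $x^\alpha\in F$ exists by (A2). It is fixed by $u_\alpha(\C)$
and, by the second identity, also by $T$. So the polytopes $\Delta_\alpha$ are well
defined.

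By the Bruhat decomposition, $eP$ is the only $B$-fixed point of $V$, and the
one-dimensional $B$-orbits are the cells $u_\alpha(\C)n_\alpha P/P$, $\alpha\in\Pi_V$.
Their closures are the Schubert curves $C_\alpha\cong\PP^1$. For $x\in F^T$ consider
$$\gamma(t)=[\,u_\alpha(t)n_\alpha\,,\,x\,]\ ,\qquad t\in\C\ .$$
By \eqref{sl2}, $\gamma(t)=[\,v_\alpha(t^{-1})\,,\,u_\alpha(-t)\cdot x\,]$ for $t\neq0$.
Thus $\gamma$ extends to $\PP^1$, with
$$\gamma(0)=n_\alpha\cdot x\ ,\qquad\gamma(\infty)=x^\alpha\ .$$
Its image $C_{x,\alpha}$ is a section of $\pi$ over $C_\alpha$.

We put $B_\alpha=B\cap n_\alpha Bn_\alpha^{-1}$. This group is connected, contains $T$
and is normalized by $n_\alpha$. For $\tilde a\in H^2_G(M,\R)$ and $p\in M^T$, we denote
by $\mu_{\tilde a}(p)\in H^2_T(\mathrm{pt},\R)$ the restriction of $\tilde a$ to $p$.

\begin{prop}\label{curves}
\
\begin{itemize}
\item[(a)] If $a\in H^2(M,\R)$ is the image of $\tilde a\in H^2_G(M,\R)$, then
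$$a\cdot C_{x,\alpha}=\tfrac12\,\langle\,\mu_{\tilde a}(x)+\mu_{\tilde a}(x^\alpha)\,,\,\av\rangle
\qquad\text{for all }x\in F^T,\ \alpha\in\Pi_V\ .$$
\item[(b)] We have $M^B=F^B$. The closure of a one-dimensional $B$-orbit in $M$ either
lies in $F$ or equals $C_{x,\alpha}$ for some $\alpha\in\Pi_V$ and $x\in F^{B_\alpha}$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By \eqref{sl2}, $h\cdot\gamma(t)=\gamma(\alpha(h)^{-1}t)$ for $h\in T$, so the
tangent weight at $\infty$ is $\alpha$. Since $\tilde a$ is $G$-equivariant,
$\mu_{\tilde a}(n_\alpha\cdot x)=s_\alpha\mu_{\tilde a}(x)$. Lemma \ref{degree} gives
$$\mu_{\tilde a}(x^\alpha)-s_\alpha\mu_{\tilde a}(x)=(a\cdot C_{x,\alpha})\,\alpha\ .$$
It remains to pair both sides with $\av$, using $s_\alpha\av=-\av$ and
$\langle\alpha,\av\rangle=2$.

(b) The first claim follows from $V^B=\{eP\}$. Let $O$ be a one-dimensional orbit not
contained in $F$. Then $\pi(O)$ is a one-dimensional cell, so $O$ contains a point
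$p=[n_\alpha,x]$ with $\alpha\in\Pi_V$ and $x\in F$. The stabilizers
$B_p\subset B_{\pi(p)}$ have the same dimension, and $B_{\pi(p)}$ contains the connected
group $B_\alpha$. Hence $B_\alpha$ fixes $p$, and therefore it fixes
$x=n_\alpha^{-1}\cdot p$. Since $B=u_\alpha(\C)B_\alpha$, we get $O=\gamma(\C)$.
\end{proof}

For $x\in F^T$, the $T$-module $T_xM$ is the sum of $T_xF$ and $\g/\p$. So the
equivariant first Chern class of $M$ restricts at $x$ to $\delta+\mu(x)$, and (a) gives
\begin{equation}\label{c1}
c_1(M)\cdot C_{x,\alpha}=\Big\langle\,\delta+\frac{\mu(x)+\mu(x^\alpha)}2\,,\,\av\Big\rangle\ .
\end{equation}

\begin{rem}\label{toric}
Suppose that $\tau$ factors through a torus. Then the groups $u_\alpha(\C)$ act
trivially, so $x^\alpha=x$ and $\Delta_\alpha=\Delta$. Moreover $F^T=F^P$, so $\Delta$
lies in the span of the characters of $P$. In that space the inequalities
$\langle\,\cdot\,,\av\rangle>0$, $\alpha\in\Pi_V$, define the positive Weyl chamber, and
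\eqref{cond1} says that $\delta+\Delta$ lies in it. For toric $F$ this is condition (1.1)
of \cite{PS}: after the usual identification of weights with real forms on the compact
torus, $\delta$ is the value at $eP$ of the K\"ahler--Einstein moment map of $V$, and
$\Delta$ is the polytope $\Delta_{\tau,F}$, which is described by fixed point weights in
\cite[\S 4]{PS}.
\end{rem}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{solvable}]
The conditions are clearly necessary. Assume that they hold. By Lemma \ref{near}, there
is a form $\theta\in a$ which is positive definite at every point of $X^S$. For any
$S$-invariant $\Theta\in\mathcal N$, both integrands in \eqref{formula} are then strictly
positive, and $\sigma(X^S\cup X_1)=1$. Hence $\Theta(a)>0$, and $a$ is K\"ahler by
Lemma \ref{exist}.
\end{proof}

We can now describe the K\"ahler cone of a homogeneous bundle. If $G$ is semisimple,
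$(*)$ just means that $M$ is K\"ahler, and $H^2_G(M,\R)\to H^2(M,\R)$ is an isomorphism,
because $H^i_G(\mathrm{pt},\R)=0$ for $1\leq i\leq3$. So in this case the following
statement covers every class on every homogeneous bundle of K\"ahler type.

\begin{theo}\label{cone}
Assume $(*)$, and let $a\in H^{1,1}(M,\R)$ be the image of $\tilde a\in H^2_G(M,\R)$. Then
$a$ is K\"ahler if and only if $a|_F$ is K\"ahler and
$$\langle\,\mu_{\tilde a}(x)+\mu_{\tilde a}(x^\alpha)\,,\,\av\rangle>0
\qquad\text{for all }\alpha\in\Pi_V\text{ and }x\in F^T\ .$$
It is enough to check the inequality for $x\in F^{B_\alpha}$.
\end{theo}

\begin{proof}
By Proposition \ref{curves} (a), the inequality says that $a\cdot C_{x,\alpha}>0$, so the
conditions are necessary. Conversely, suppose that $a|_F$ is K\"ahler and that the
inequality holds for $x\in F^{B_\alpha}$. By Proposition \ref{curves} (b), $F$ contains
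$M^B$ and $a$ is positive on the closure of every one-dimensional $B$-orbit. Now apply
Theorem \ref{solvable} with $S=B$ and $N=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The normal bundle of $F$ is trivial, so $c_1(M)|_F=c_1(F)$. Thus $F$ is Fano if $M$ is.
If $F$ is Fano, then $(*)$ holds, and the result follows from \eqref{c1} and
Theorem \ref{cone} with $a=c_1(M)$.
\end{proof}

We turn to a principal $G$-bundle $E$ over a compact K\"ahler manifold $Y$. Let $X$ be a
projective manifold with $H^1(X,\OO)=H^2(X,\OO)=0$, on which $G$ acts holomorphically,
hence algebraically. Consider $q:X_E=E\times_GX\to Y$. Each $x\in X^B$ has parabolic
stabilizer $G_x$, and it defines a flag bundle and an embedding
$$q_x:E/G_x\to Y\ ,\qquad j_x:E/G_x\to X_E\ ,\quad j_x(eG_x)=[e,x]\ .$$

\begin{prop}\label{twist}
The manifold $X_E$ is K\"ahler. A class $a\in H^{1,1}(X_E,\R)$ is K\"ahler if and only if
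its restriction to the fiber $X$ and all the classes $j_x^*a$, $x\in X^B$, are K\"ahler.
\end{prop}

\begin{proof}
A $G$-linearized line bundle $L$ on $X$ defines a line bundle $L_E=E\times_GL$ on $X_E$,
and every line bundle on $X$ has a linearizable power (\cite[Corollary 1.6]{MFK}). Taking
$L$ ample, we see from Lemma \ref{kahler} that $X_E$ is K\"ahler. The conditions on $a$
are clearly necessary. Let $\mathcal U$ be the cone of classes which satisfy them.

We first reduce to classes which are integral on the fiber. Since $H^2(X,\OO)=0$, there
are linearized line bundles $L^{(1)},\dots,L^{(m)}$ whose Chern classes form a basis of
$H^2(X,\R)$. Since $b_1(X)=0$, the Leray spectral sequence gives an exact sequence
$$0\to H^2(Y,\R)\to H^2(X_E,\R)\to H^2(X,\R)\ ,$$
compatible with the Hodge decompositions. So every real $(1,1)$-class on $X_E$ has the form
\begin{equation}\label{split}
a=\sum_{i=1}^mr_i\,c_1(L^{(i)}_E)+q^*[\beta]\ ,\qquad r_i\in\R\ ,
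\end{equation}
where $\beta$ is a closed real $(1,1)$-form on $Y$.

For a linearized $L$, the bundle $j_x^*L_E=E\times_{G_x}L_x$ depends only on $G_x$ and on
the weight of $T$ on $L_x$. These data take finitely many values, because only finitely
many parabolic subgroups contain $B$ and the weight is locally constant on $X^T$.
Therefore $\mathcal U$ is defined by finitely many open conditions, and it is open. The
K\"ahler cone is the interior of the nef cone, so it suffices to prove that the classes in
$\mathcal U$ with rational coefficients $r_i$ are nef. After rescaling, we may assume that
$$a=c_1(L_E)+q^*[\beta]\in\mathcal U\ ,$$
with $L$ linearized, ample and globally generated.

Fix $x\in X^B$ and write $Z=E/G_x$, $\LL=j_x^*L_E$. Since $j_x^*a$ is K\"ahler, $\LL$ has
a metric $h$ with $c_1(\LL,h)+q_x^*\beta>0$. Choose any metric $h'$ on $K_{Z/Y}^{-1}$. For
$k$ large,
$$c_1(\LL^k\otimes K_{Z/Y}^{-1},h^kh')+k\,q_x^*\beta>0\ .$$
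By the finiteness noted above, we can fix one $k$ which works for all $x$. The metric
$h^kh'$ induces an $L^2$ metric $H_x$ on
$$q_{x*}\LL^k=E\times_GW_x\ ,\qquad W_x=H^0(G\cdot x,L^k)\ .$$
Let $U\subset Y$ be a ball on which $\beta=dd^c\phi$. Applying (B) over $U$ to the metric
$h^kh'e^{-k\phi\circ q_x}$, we find that $H_xe^{-k\phi}$ is Griffiths semipositive.

The restriction map $H^0(X,L^k)\to W_x$ is nonzero, and $W_x$ is irreducible by the
Borel--Weil theorem. By complete reducibility, $H^0(X,L^k)$ has a submodule $W'_x$ which
is mapped isomorphically onto $W_x$. Its sections have no common zero on the orbit
$G\cdot x$. Hence the base locus of $W=\sum_{x\in X^B}W'_x$ is a closed $G$-invariant
subvariety without $B$-fixed points, and it is empty by Borel's fixed point theorem.
Writing $W=W'_{x_1}+\dots+W'_{x_l}$, we obtain a surjection of vector bundles
$$\bigoplus_{i=1}^lq^*(E\times_GW_{x_i})\longrightarrow L_E^k\ .$$
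Let $H$ be the quotient metric on $L_E^k$ induced by the metrics $H_{x_i}$. Griffiths
semipositivity is preserved by pull-backs, direct sums and quotients. So
$He^{-k\phi\circ q}$ has semipositive curvature over each ball $U$, that is,
$$c_1(L_E^k,H)+k\,q^*\beta\geq0\ .$$
This form represents $ka$, and therefore $a$ is nef.
\end{proof}

If $F$ is Fano, we saw in \S 4 that $X=M$ satisfies the hypotheses of
Proposition \ref{twist}. As $M_E=E\times_GM$, this proposition and Theorem \ref{cone}
together determine the K\"ahler cone of $M_E$.

\begin{proof}[Proof of Theorem \ref{relative}]
If $M_E$ is Fano, so is the fiber $F$ of $M_E\to E/P$. We may therefore assume that $F$ is
Fano. We have $K_{M_E}^{-1}=(K_M^{-1})_E\otimes q^*K_Y^{-1}$. Moreover $M^B=F^B$, and
$G_x=P_x$ for $x\in F^B$. It follows that
$$c_1(M_E)|_M=c_1(M)\ ,\qquad j_x^*c_1(M_E)=c_1(\LL_x)+q_x^*c_1(Y)\ .$$
By Theorem \ref{main}, the first class is K\"ahler exactly when \eqref{cond1} holds.
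Proposition \ref{twist} concludes the proof.
\end{proof}

\section{Examples}

We put $m_\alpha=\min\{\langle\lambda,\av\rangle:\lambda\in\Delta_\alpha\}$, so that
\eqref{cond1} reads $\langle\delta,\av\rangle+m_\alpha>0$. When $G=\SL(2,\C)$ and $P=B$,
we identify weights with numbers by means of $\av$. Then $\delta=2$, and \eqref{cond1}
becomes $m_\alpha>-2$. We write $S^n$ for the irreducible $\SL(2,\C)$-module with weight
vectors $w_n,w_{n-2},\dots,w_{-n}$.

\medskip
\noindent 1.\ Let $G=\SL(2,\C)$ and $n\geq2$, and let $F$ be the blow-up of $\PP(S^n)$ at
its only $B$-fixed point $[w_{-n}]$. This is a toric Fano manifold, but $B$ does not act
through a torus. The bundle $M=G\times_BF$ is the blow-up of $\PP^1\times\PP^n$ along the
graph of the Veronese map.

The tangent weights at $[w_{-n}]$ are $2,4,\dots,2n$. So $F^T$ consists of the points
$[w_k]$, $k\neq-n$, and of the points $y_1,\dots,y_n$ of the exceptional divisor, where
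$y_j$ is the direction of weight $2j$. We find
$$\mu([w_k])=-(n+1)k\ ,\qquad\mu(y_j)=n(n+1)-2j(n-1)\ .$$
The only $B$-fixed point of $F$ is $y_1$, so $x^\alpha=y_1$ for every $x\in F^T$. Thus
$$\Delta=[\,-n(n+1)\,,\,n^2-n+2\,]\ ,\qquad\Delta_\alpha=[\,1-n\,,\,n^2-n+2\,]\ ,$$
and $M$ is Fano if and only if $n=2$.

For $n=2$ the segment $\delta+\Delta=[-4,6]$ is not contained in the positive chamber, so
the condition of \cite{PS} is not necessary. For $n\geq3$ the class $c_1(M)$ is positive on
the fibers and on the only closed $G$-orbit $G\cdot y_1$, and yet $M$ is not Fano. So it is
not sufficient to test the $B$-fixed points.

\medskip
\noindent 2.\ Let $G$ and $P$ be arbitrary and $F$ Fano. We first note that $m_\alpha$
depends only on the holomorphic fiber bundle $M_\alpha=\pi^{-1}(C_\alpha)\to C_\alpha$.
Indeed, Proposition \ref{curves} and Theorem \ref{solvable}, applied to the action of $B$
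on $M_\alpha$, show that
\begin{equation}\label{threshold}
c_1(T_{M_\alpha/C_\alpha})+t\,[F]\ \text{ is K\"ahler}\quad\Longleftrightarrow\quad t>-m_\alpha\ .
\end{equation}

Suppose now that $\tau(P)$ lies in a connected reductive subgroup $R\subset\Aut(F)$. By
Matsushima's theorem, this is always so when $F$ is K\"ahler--Einstein. Then $m_\alpha$ can
be found without computing any limit. Let $(e_+,h,e_-)$ be the standard basis of
$\mathfrak{sl}(2,\C)$, let $B_2$ be the lower triangular subgroup, and put
$\tau_\alpha=\tau\circ\varphi_\alpha:B_2\to R$. By the graded Jacobson--Morozov theorem,
there is a homomorphism $\psi:\SL(2,\C)\to R$, trivial if $\tau_\alpha(e_-)=0$, whose
differential satisfies
$$\psi(e_-)=\tau_\alpha(e_-)\ ,\qquad[\tau_\alpha(h),\psi(e_+)]=2\psi(e_+)\ .$$
The element $z_\alpha=\tau_\alpha(h)-\psi(h)$ commutes with the image of $\psi$. So
$\zeta(b)=\psi(b)^{-1}\tau_\alpha(b)$ is a homomorphism of $B_2$ which factors through the
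diagonal torus, where it is the cocharacter $z_\alpha$. The map
$[g,x]\mapsto[g,\psi(g)x]$ is an isomorphism of fiber bundles
$$M_\alpha=\SL(2,\C)\times_{B_2,\tau_\alpha}F\longrightarrow\SL(2,\C)\times_{B_2,\zeta}F\ .$$
Applying \eqref{threshold} to both sides, we conclude that $M$ is Fano if and only if
$$\langle\delta,\av\rangle+\tr(z_\alpha|T_xF)>0$$
for every $\alpha\in\Pi_V$ and every fixed point $x$ of $z_\alpha$.

For instance, let $F=\Gr(k,W)$ for a $P$-module $W$. Decompose $W$ into Jordan strings of
$\tau_\alpha(e_-)$ made of eigenvectors of $\tau_\alpha(h)$. On each string $z_\alpha$ acts
by the mean of the eigenvalues. If $c_1\geq\dots\geq c_{\dim W}$ are the resulting
eigenvalues of $z_\alpha$, the condition for $\alpha$ is
$\sum_{i\leq k<j}(c_i-c_j)<\langle\delta,\av\rangle$.

\medskip
\noindent 3.\ There are Fano homogeneous bundles of arbitrarily large dimension which admit
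no reductive structure group. Let $G=\SL(2,\C)$, $n\geq2$ and $W=S^n\oplus S^{n-1}$. Using
the invariant pairing $(\,,)$ on $S^n$, each nonzero $\ell\in S^1$ defines a skew form of
rank $2n$ on $W$,
$$s_\ell(f+g,f'+g')=(f,\ell g')-(f',\ell g)\ .$$
The total space of this classical pencil of hyperplane sections,
$$M=\{\ ([\ell],\Lambda)\in\PP^1\times\Gr(2,W)\ :\ s_\ell|_\Lambda=0\ \}\ ,$$
is a homogeneous bundle over $\PP^1$. Its fiber $F$ is smooth, since $\ker s_\ell$ contains
no plane. It has dimension $4n-3$, Picard number one and index $2n$. By adjunction
$K_M^{-1}=\OO(1,2n)$, so $M$ is Fano.

For the plane $\Lambda=\langle w_n,w_{n-2}\rangle\subset S^n$ we get
$$\delta+\mu(\Lambda)=1-4n(n-1)\ ,\qquad\delta+\mu(\Lambda^\alpha)=1+4n(n-1)\ .$$
Thus $\delta+\Delta$ extends arbitrarily far outside the chamber as $n$ grows. The midpoint
of these two values is $1$, and the degrees \eqref{c1} are positive integers, so
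$m_\alpha=-1$.

If $M\to\PP^1$ had a reductive structure group, by Grothendieck's theorem \cite{Gr} it would
be associated with an action of $\C^*$ on $F$. By \eqref{threshold}, the least sum of
tangent weights at a fixed point would be $-1$. The action would then be nontrivial, and the
fixed component all of whose normal weights are negative would be a divisor, necessarily
ample. But a projective manifold with a nonzero vector field vanishing on an irreducible
ample divisor is a projective space (\cite{MS}), and $F$ has index $2n<\dim F+1$.

\medskip
\noindent 4.\ Finally, we apply Theorem \ref{relative} with $P=G$, so that \eqref{cond1} is
empty. If $G=T$, the bundle $E$ defines a linear map $c_E$ from weights to $H^{1,1}(Y,\R)$.
For any compact K\"ahler base $Y$ and any compact $T$-manifold $F$, the bundle $E\times_TF$
is Fano if and only if $F$ is Fano and the polytope
$$c_1(Y)+c_E(\Delta)$$
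lies in the K\"ahler cone of $Y$. This contains the sufficient condition of \cite{AJL} and
its converse, with no assumption on the metrics of $Y$ or on the curvature of $E$.

Now let $G=\PGL(2,\C)$, so that $Z=E/B$ is a $\PP^1$-bundle over $Y$. Let $F$ be $\PP^3$, the
quadric threefold, the quintic del Pezzo threefold or the Mukai--Umemura threefold. These are
orbit closures in $\PP(S^d)$ for $d=3,4,6,12$ respectively, with $K_F^{-1}=\OO(12/d)$
(\cite{MU}). In each case $F^B$ is the single point $[w_{-d}]$, where $\mu=6\alpha$. Hence
the four bundles $E\times_GF$ are Fano under one and the same condition, namely
$$6\,c_1(T_{Z/Y})+c_1(Y)>0\qquad\text{on }Z\ .$$
For $Y=\PP^n$ and $Z=\PP(\OO\oplus\OO(k))$, this holds if and only if $6|k|\leq n$.

\end{document}
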